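# Byzantine-Resilient Multi-Agent Optimization in Any Dimension by Learning a Group Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper considers networked agents with private convex costs on $\mathbb R^d$, of which up to $f$ are Byzantine. The normal agents must converge to a common minimizer of some convex combination of their own costs. Su and Vaidya solved this problem for $d=1$ and left $d\ge2$ open, where the acceptable points form a nonconvex set and cannot be averaged. We solve it in every dimension. The agents agree on a group model of the acceptable set, and each agent reads its state from its copy of that model. On a complete network of $N$ agents, the problem is solvable if and only if $N>\max\{3,d+1\}f$. With $n$ normal agents, $n-df$ weights can then be kept at or above $1/[(d+1)(n-df)]$, and no protocol can guarantee more nonzero weights. On an arbitrary directed network, we give a necessary and sufficient graph condition for sound protocols run by anonymous agents that do not know the topology. The costs need not be smooth, strongly convex, or similar to each other.

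## I. Introduction

Sensor fusion, resource allocation and collaborative learning all require a group of agents to minimize an aggregate of private costs. One compromised agent can steer a standard distributed algorithm to any point, so resilience against Byzantine agents has become a central concern [1]–[4]. Such an agent may behave normally with an invented cost, and hence the average of the normal costs cannot in general be minimized. Su and Vaidya [1] therefore asked for a minimizer of *some* convex combination of the normal costs, with as many substantial weights as possible.

For a scalar decision variable the answer is known. On a complete network with $N>3f$ agents, $n$ of them normal, one can guarantee $n-f$ weights of size at least $1/[2(n-f)]$, and no more than $n-f$ nonzero weights [1]. Directed networks are treated in [2], [3]. The vector case was left open in [1], [2], and later work has pursued different guarantees. Exact optimality has been obtained for redundant costs [5], and statistical optimality for identically distributed data [6]. For general costs, the agents reach a neighborhood of the minimizer of the normal average, whose size depends on how much the costs differ [7]–[9]. Byzantine vector consensus [10]–[12] covers the special costs $\|x-a_i\|^2$. To the best of our knowledge, no protocol attains the guarantee of [1] for general convex costs when $d\ge2$.

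The obstacle is geometric. When $d=1$, the acceptable points form an interval, so averaging the states does no harm. When $d\ge2$, the average of two acceptable points can be improved for every normal agent at once. What should the agents average, if not their states?

An answer is suggested by leaderless synchronization. Building on [13], Wang, Zhang, Baldi and Zhong [14] let Euler–Lagrange agents run consensus on their *models*. The limit is a group model that no agent knew beforehand, and each state follows the local copy of it. The copies converge faster than the dynamics that use them, so their mismatch does not affect the limit. We borrow both features. Our model is a function that scores regions of $\mathbb R^d$. Such functions can be averaged safely, and their exponential convergence outruns the slowly vanishing tolerance with which the agents read them.

The contributions are as follows.

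1. On complete networks, we determine the exact resilience and the exact number of weights that can be guaranteed, in every dimension. For $d=1$ the constants reduce to those of [1].
2. On directed networks, we give a graph condition that is necessary and sufficient for sound local protocols. It can hold with in-degrees independent of $d$.
3. We show how scalar consensus alone yields convergence to a common point of a nonconvex set that no agent knows.

Section II states the problem. Section III constructs a certifier and a group model observer. Section IV proves the main results, Section V gives examples, and Section VI concludes.

**Notation:** The Euclidean and maximum norms are $\|\cdot\|$ and $\|\cdot\|_\infty$, and $\partial h$ is the subdifferential of $h$. Let $e_0=0$ and let $e_1,\dots,e_d$ be the unit vectors. The facet of $\operatorname{conv}\{e_0,\dots,e_d\}$ opposite to $e_k$ is $\Sigma_k$, so that $\Sigma_0\cap\dots\cap\Sigma_d=\emptyset$.

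## II. Problem Formulation

Consider $N\ge2$ agents that communicate in synchronous rounds over a directed graph $\mathcal G=(\mathcal V,\mathcal E)$. Let $\mathcal N_i$ be the set of in-neighbors of agent $i$. The agents in an unknown set $\mathcal F$ are faulty. They may collude, know everything, and send different messages to different neighbors. The other agents form the set $\mathcal R$ of normal agents, and $n=|\mathcal R|\ge1$.

Each normal agent has at most $f$ faulty in-neighbors, where $f\ge1$ is known. This holds in particular if $|\mathcal F|\le f$.

Each normal agent $i$ can evaluate a convex cost $h_i:\mathbb R^d\to\mathbb R$ whose set of minimizers is nonempty and compact. Equivalently, $h_i$ is coercive. Protocols are deterministic, and messages are finite lists of real numbers.

A *weight vector* is a nonnegative $\alpha\in\mathbb R^N$ whose entries sum to one. For $\mathcal B\subseteq\mathcal V$ and an integer $1\le m\le|\mathcal B|$, let $\Delta_m(\mathcal B)$ be the set of weight vectors supported on $\mathcal B$ with all entries at most $1/m$. For a set $\mathcal A$ of weight vectors, define
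$$Y(\mathcal A)=\bigcup_{\alpha\in\mathcal A}\ \arg\min_x\sum\nolimits_j\alpha_jh_j(x).$$
The points of $Y(\Delta_1(\mathcal R))$ are called *acceptable*.

**Problem 1 (Resilient Optimization).** Find a protocol such that, for all costs and all behaviors of the faulty agents, the outputs $x_i$, $i\in\mathcal R$, converge to a common acceptable point $x^*$. The solution has *order* $m$ if $x^*\in Y(\Delta_m(\mathcal R))$.

An upper bound on the weights implies a lower bound of the kind sought in [1].

**Lemma 1.** If $x^*\in Y(\Delta_m(\mathcal R))$, then $x^*$ minimizes $\sum_j\alpha_jh_j$ for some $\alpha\in\Delta_m(\mathcal R)$ with at least $m$ entries not smaller than $1/[(d+1)m]$.

*Proof.* By the subdifferential sum rule, there are $g_j\in\partial h_j(x^*)$ for which the polytope $\{\alpha\in\Delta_m(\mathcal R):\sum_j\alpha_jg_j=0\}$ is nonempty. Each of its points defines a combination minimized by $x^*$.

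Let $\alpha$ be a vertex. The polytope is defined by $d+1$ equations and the bounds $0\le\alpha_j\le1/m$, so at most $d+1$ entries lie strictly between these bounds. If $m$ entries equal $1/m$, we are done. Otherwise, remove the $m-1$ largest entries. The rest sum to at least $1/m$, and at most $d+1$ of them are positive. Hence the $m$th largest entry is at least $1/[(d+1)m]$. ∎

A protocol is *local* if all agents run the same rule and use only $d$, $f$, their own cost, the round number, and the messages on their incoming links. A normal agent sends one message per round to all its out-neighbors, which it does not know.

Such agents cannot check the graph. As in [15], we therefore ask that a poor graph may prevent success but never cause a wrong answer. A local protocol is *sound* if, on every graph with at most $f$ faulty agents, every convergent output of a normal agent has an acceptable limit.

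Call a nonempty set $\mathcal B\subseteq\mathcal R$ *closed* if each of its members has at most $f$ in-neighbors in $\mathcal R\setminus\mathcal B$. The result for directed graphs uses the following condition.

**Assumption 1.** Any $d+1$ closed sets, not necessarily distinct, have a common agent.

**Remark 1.** For $d=1$, this is the condition for scalar resilient consensus in [16]. For general $d$, it is implied by the sufficient condition for vector consensus in [11]. Indeed, let $\mathcal B_0,\dots,\mathcal B_l$, with $l\le d$, be a minimal family of closed sets with empty intersection. Then $\mathcal B_0$ and $\mathcal B_1\cap\dots\cap\mathcal B_l$ are nonempty and disjoint. No member of either has more than $df$ normal in-neighbors outside its own set, which the condition of [11] forbids.

## III. Distributed Certifier and Group Model Observer

This section builds the protocol in three parts: a finite test for approximate acceptability, a certifier that performs the test despite the faults, and an observer that merges the verdicts into a group model.

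### A. Design of a finite test

For $k\ge1$, let $\mathcal Q_k$ consist of the cubes
$$Q=v_Q+[0,2^{-k}]^d\subseteq[-k,k]^d,\qquad v_Q\in2^{-k}\mathbb Z^d.$$
These cubes have *level* $k$, and each splits into $2^d$ *children* in $\mathcal Q_{k+1}$. A *chain* is a finite sequence of cubes, each a child of its predecessor. A *branch* is an infinite such sequence. Both may start at any level.

The *test points* of $Q\in\mathcal Q_k$ are the points $y\in2^{-k}\mathbb Z^d$ with $\|y-v_Q\|_\infty\le1$. For a nonempty compact convex set $\mathcal A$ of weight vectors, put
$$W_{\mathcal A}(x,y)=\max_{\alpha\in\mathcal A}\sum\nolimits_j\alpha_j\big(h_j(y)-h_j(x)\big).$$
For $\mathcal A=\Delta_m(\mathcal B)$, this is the mean of the $m$ largest differences $h_j(y)-h_j(x)$, $j\in\mathcal B$. We say that $Q\in\mathcal Q_k$ *passes for* $\mathcal A$ if
$$W_{\mathcal A}(v_Q,y)\ge-1/k\quad\text{for every test point }y.\tag{1}$$

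In the next two lemmas, the $h_j$ are arbitrary finite convex functions.

**Lemma 2.**

(a) Suppose that cubes $Q_k\in\mathcal Q_k$ pass for $\mathcal A$ for infinitely many $k$, and that $v_{Q_k}\to x$ along these $k$. Then $x\in Y(\mathcal A)$.

(b) If $p\in Y(\mathcal A)$, then for all large $k$, every cube of $\mathcal Q_k$ containing $p$ passes for $\mathcal A$.

*Proof.* (a) Every $y$ with $\|y-x\|_\infty\le1/2$ is a limit of test points of the $Q_k$. By continuity, $W_{\mathcal A}(x,y)\ge0$ for all such $y$. The expression being maximized is linear in $\alpha$ and convex in $y$, and both variables range over compact convex sets. The minimax theorem therefore gives one $\alpha\in\mathcal A$ for which it is nonnegative for all these $y$. Thus $x$ is a local, and hence global, minimizer of $\sum_j\alpha_jh_j$.

(b) We have $W_{\mathcal A}(p,y)\ge0$ for all $y$. Let $\ell$ be a common Lipschitz constant of the $h_j$ near $p$ in the maximum norm. For large $k$ and $p\in Q\in\mathcal Q_k$, it follows that $W_{\mathcal A}(v_Q,y)\ge-\ell2^{-k}\ge-1/k$. ∎

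An agent does not know whom to trust, so it needs a point that is acceptable under several hypotheses at once.

**Lemma 3.** Let $\{\mathcal A_\lambda\}$ be a finite family of compact convex sets of weight vectors, any $d+1$ of which have a common element, with repetitions allowed. Suppose that one of them assigns weight only to coercive costs. Then $\bigcap_\lambda Y(\mathcal A_\lambda)\ne\emptyset$, and there is a branch whose cubes all pass for every $\mathcal A_\lambda$.

*Proof.* Define
$$P_\lambda(x)=\Big\{\sum\nolimits_j\alpha_jg_j:\ \alpha\in\mathcal A_\lambda,\ g_j\in\partial h_j(x)\Big\},\qquad P(x)=\bigcap\nolimits_\lambda P_\lambda(x).$$
Subdifferentials of finite convex functions are nonempty, convex and locally bounded, and have closed graphs [17, §§23–24]. The maps $P_\lambda$ inherit these properties.

A weight vector common to $d+1$ of the sets $\mathcal A_\lambda$ gives a point common to the corresponding sets $P_\lambda(x)\subset\mathbb R^d$. By Helly's theorem, $P(x)\ne\emptyset$ for every $x$.

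Choose $r>0$ such that every coercive cost satisfies $h_j(x)>h_j(0)$ when $\|x\|=r$. For these costs and these $x$, each $g_j\in\partial h_j(x)$ satisfies $g_j^Tx\ge h_j(x)-h_j(0)>0$. Since one $\mathcal A_\lambda$ uses only such costs,
$$g^Tx>0\quad\text{whenever }\|x\|=r\text{ and }g\in P(x).\tag{2}$$

Let $\Pi$ be the projection onto $B=\{x:\|x\|\le r\}$, and let $B'$ be a closed ball containing $P(B)$. Kakutani's theorem applies to the map $(x,g)\mapsto\{\Pi(x-g)\}\times P(x)$ on $B\times B'$. It gives $p\in B$ and $g\in P(p)$ with $p=\Pi(p-g)$.

If $g\ne0$, then $\|p\|=r$ and $g$ is a negative multiple of $p$, contrary to (2). Hence $0\in P_\lambda(p)$, and so $p\in Y(\mathcal A_\lambda)$, for every $\lambda$. By Lemma 2(b), nested cubes containing $p$ form the required branch once their level is large enough. ∎

**Remark 2.** For families of the form $\Delta_1(\mathcal B)$, the existence of $p$ is essentially the classical theorem on equilibria of voting rules with convex preferences [18], [19]. Lemma 3 extends it to convex sets of weights, which lets us control the order of the solution.

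### B. Design of a distributed certifier

Suppose that each normal agent $i$ holds a number $z_i$ and receives one number from each in-neighbor. Missing values are read as $0$.

Let $U_i[z]$ be the larger of $z_i$ and the $(f+1)$th largest received number. Let $L_i[z]$ be the smaller of $z_i$ and the $(f+1)$th smallest. If $|\mathcal N_i|\le f$, both equal $z_i$. Since at most $f$ received numbers come from faulty agents,
$$\min_{j\in\mathcal R}z_j\le L_i[z]\le z_i\le U_i[z]\le\max_{j\in\mathcal R}z_j.\tag{3}$$
Moreover, $U_i[z]\ge c$ if $f+1$ normal in-neighbors hold values at least $c$. The symmetric statement holds for $L_i$.

The protocol runs in stages $s=1,2,\dots$. During the first $s$ rounds of stage $s$, the agents run
$$z_i(0)=h_i(y)-h_i(v_Q),\qquad z_i(t+1)=U_i[z(t)]\tag{4}$$
in parallel for every $Q\in\mathcal Q_s$ and every test point $y$ of $Q$. Agent $i$ *certifies* $Q$ if $z_i(s)\ge-1/s$ for all these $y$. The recursion is a real-valued form of certified propagation [20].

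**Lemma 4.** For any initial values, the recursion in (4) satisfies $z_i(t)\le\max_{j\in\mathcal R}z_j(0)$ for all $i\in\mathcal R$. If every closed set contains an agent with $z_j(0)\ge c$, then $z_i(t)\ge c$ for all $i\in\mathcal R$ and $t\ge n$.

*Proof.* The first claim follows from (3). For the second, let $\mathcal B(t)=\{i\in\mathcal R:z_i(t)<c\}$. By (3), these sets are nonincreasing, so by hypothesis none of them is closed. If $\mathcal B(t)$ is nonempty, one of its members therefore has $f+1$ normal in-neighbors outside it, and leaves it in the next round. Hence $\mathcal B(n)=\emptyset$. ∎

### C. Design of a group model observer

Different agents may certify different cubes. To reconcile them, agent $i$ stores a score $w_i(Q)$ for each cube. When a cube is examined, its score is set to $1$ if the agent certifies it and to $0$ otherwise. During the last $s$ rounds of stage $s$, the scores of all cubes of level at most $s$ are updated by
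$$w_i(Q)\leftarrow\tfrac12\big(U_i[w(Q)]+L_i[w(Q)]\big).\tag{5}$$

**Lemma 5.** Under Assumption 1, each cube has a limit score $w^*(Q)$ between the smallest and the largest of its initial normal scores. At the end of stage $s$,
$$|w_i(Q)-w^*(Q)|\le(1-2^{-n})^{\lfloor s/n\rfloor}\tag{6}$$
for all $i\in\mathcal R$ and all cubes of level at most $s$.

*Proof.* We use the standard contraction argument for trimmed updates [16], [21]. Fix a cube. By (3), the intervals spanned by its normal scores are nested. Rescale a nondegenerate one to $[0,1]$, and count further updates by $t$. Put $\epsilon_t=2^{-t-1}$ and
$$\mathcal L(t)=\{i\in\mathcal R:w_i(t)<\epsilon_t\},\qquad\mathcal U(t)=\{i\in\mathcal R:w_i(t)>1-\epsilon_t\}.$$

Suppose that $i\notin\mathcal L(t)$, or that $i$ has $f+1$ normal in-neighbors outside $\mathcal L(t)$. Then $U_i\ge\epsilon_t$ and $L_i\ge0$, so $i\notin\mathcal L(t+1)$. Thus $\mathcal L(t)$ never grows, and it shrinks whenever it is nonempty and not closed. The same holds for $\mathcal U(t)$.

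The two sets are disjoint, so by Assumption 1 they cannot both be closed. Hence one of them is empty at $t=n$ and was already empty at $t=n-1$, since their total size starts at most $n$ and decreases while both are nonempty. The interval therefore contracts by the factor $1-2^{-n}$ within $n$ updates. Each cube of level at most $s$ has been updated at least $s$ times by the end of stage $s$, which gives (6). ∎

The function $w^*$ is the *group model*. Let $\mathcal Q^*=\{Q:w^*(Q)=1\}$.

At the end of stage $s$, agent $i$ *marks* each cube of level at most $s$ with $w_i(Q)\ge1-1/(2s)$. The right side of (6) is eventually smaller than $1/(2s)$. Under Assumption 1, the marks of every normal agent therefore have two properties:

- **(M1)** For all large $s$, every cube of $\mathcal Q^*$ of level at most $s$ is marked.
- **(M2)** Each fixed cube outside $\mathcal Q^*$ is unmarked for all large $s$.

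Number the cubes level by level in a fixed way, and order chains lexicographically by these numbers. The output rule is as follows.

> At the end of stage $s$, agent $i$ takes the first chain of marked cubes that ends at level $s$, and sets $x_i(s)=v_Q$ for its last cube $Q$. If there is no such chain, it outputs a point $v_Q$, $Q\in\mathcal Q_s$, of least cost $h_i$.

**Lemma 6.** Let $\mathcal Q^*$ be any set of cubes that contains a branch, and let the marks satisfy (M1) and (M2). Then all normal outputs converge to the same point, which is the intersection of a branch in $\mathcal Q^*$.

*Proof.* Call a cube *viable* if it starts a branch in $\mathcal Q^*$. Let $Q_l^*$ be the first viable cube, where $l$ is its level. For $k\ge l$, let $Q_{k+1}^*$ be the first viable child of $Q_k^*$.

Fix $K>l$. Call a cube a *competitor* if it precedes $Q_l^*$, or if it is a child of $Q_k^*$ preceding $Q_{k+1}^*$ for some $l\le k<K$. There are finitely many competitors, and none is viable. By König's lemma, there is $K'>K$ such that no chain in $\mathcal Q^*$ leads from a competitor to level $K'$.

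Only finitely many cubes have level at most $K'$. By (M2), for large $s$ no marked chain leads from a competitor to level $K'$. By (M1), the chain $Q_l^*,\dots,Q_s^*$ is marked.

The chain selected by an agent is thus not later than $Q_l^*,\dots,Q_s^*$, and it contains no competitor. It must begin with $Q_l^*,\dots,Q_K^*$. Therefore $x_i(s)\in Q_K^*$ for all normal $i$ and all large $s$. Since $K$ is arbitrary, the outputs converge to the single point of $\bigcap_kQ_k^*$. ∎

**Remark 3.** As in [14], the model evolves independently of the outputs, and its convergence dominates a second time scale. Here this requires no knowledge of the network, because any exponential rate dominates $1/(2s)$. The choice of the first branch is the leftmost-path construction familiar from computability theory. It breaks ties between distant acceptable points without averaging them.

## IV. Main Results

We begin with arbitrary directed graphs.

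**Theorem 1.** The protocol of Section III is local and sound, and it solves Problem 1 on every pair $(\mathcal G,\mathcal F)$ that satisfies Assumption 1. If $(\mathcal G,\mathcal F)$ violates Assumption 1, no sound local protocol solves Problem 1 on it.

*Proof.* *Soundness.* The protocol is local by construction. On any graph, (3) shows that a cube with a positive normal score was certified by some normal agent. By Lemma 4, that cube passes for $\Delta_1(\mathcal R)$.

Suppose that $x_i(s)\to x$. If agent $i$ selects a chain in infinitely many stages, then $x$ is acceptable by Lemma 2(a). Otherwise, $h_i(x)\le h_i(y)$ for every dyadic point $y$. Then $x$ minimizes $h_i$ and is again acceptable.

*Sufficiency.* By Assumption 1, Lemma 3 applies to the family $\{\Delta_1(\mathcal B):\mathcal B\text{ closed}\}$. It gives a branch whose cubes pass for all these sets.

Consider a cube of this branch of level $s\ge n$, and any of its test points. By (1), every closed set contains an agent with $z_j(0)\ge-1/s$. By Lemma 4, all normal agents certify the cube, so its limit score is $1$.

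Hence $\mathcal Q^*$ contains a branch. By Lemmas 5 and 6, the outputs converge to the intersection $x^*$ of a branch in $\mathcal Q^*$. Each cube of that branch was certified by some normal agent, so it passes for $\Delta_1(\mathcal R)$. By Lemma 2(a), $x^*$ is acceptable.

*Necessity.* Let $\mathcal B_0,\dots,\mathcal B_d$ be closed sets with empty intersection. For each normal $i$, choose $k(i)$ with $i\notin\mathcal B_{k(i)}$, and set $h_i(x)=\|x-a_i\|^2$ with $a_i=e_{k(i)}$. Then $a_i\in\Sigma_k$ whenever $i\in\mathcal B_k$. For costs of this form, the acceptable set is the convex hull of the normal $a_i$.

Let each faulty agent send to $i$ what a normal agent with cost $h_i$ and no in-neighbors would send. Suppose that a sound local protocol converges to a common point $x^*$ in this execution.

Fix $k$. Build another network from $\mathcal B_k$ and its internal links as follows.

- Each link from a faulty agent to $i\in\mathcal B_k$ now comes from a new normal agent with cost $h_i$ and no in-neighbors.
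- Each link from $\mathcal R\setminus\mathcal B_k$ into $\mathcal B_k$ now comes from one of $f$ new faulty agents, which replays the original messages on that link. This is possible because $\mathcal B_k$ is closed.

By induction on the rounds, the agents of $\mathcal B_k$ receive the same messages in both networks. Their outputs thus converge to $x^*$ in the new network, where every acceptable point lies in $\Sigma_k$. Soundness gives $x^*\in\Sigma_k$ for every $k$, which is impossible. ∎

Larger neighborhoods give solutions of higher order. Write $\mathcal R_i=(\mathcal N_i\cup\{i\})\cap\mathcal R$.

**Corollary 1.** Let Assumption 1 hold, and let $|\mathcal R_i|\ge(d+1)f+m$ for all $i\in\mathcal R$ and a known $m\ge1$. Then a local protocol solves Problem 1 with order $m$.

*Proof.* Add one round before (4), in which agent $i$ collects the numbers $h_j(y)-h_j(v_Q)$ from itself and its in-neighbors. It discards the $f$ largest, whose senders form a set $\mathcal S_i$. It takes the mean of the next $m$ as $z_i(0)$.

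The $(f+r)$th largest collected number is at most the $r$th largest normal one. Also, the undiscarded numbers include those of $\mathcal R_i\setminus\mathcal S_i$. Therefore
$$W_{\Delta_m(\mathcal R_i\setminus\mathcal S_i)}(v_Q,y)\le z_i(0)\le W_{\Delta_m(\mathcal R)}(v_Q,y).\tag{7}$$
By the right inequality and Lemma 4, every certified cube passes for $\Delta_m(\mathcal R)$.

Now consider all sets
$$\operatorname{conv}\bigcup\nolimits_{i\in\mathcal B}\Delta_m(\mathcal R_i\setminus\mathcal S_i),$$
where $\mathcal B$ is closed and the $\mathcal S_i$ are arbitrary sets of at most $f$ agents. Given $d+1$ of them, take an agent $i$ common to their closed sets. At least $m$ agents of $\mathcal R_i$ avoid all $d+1$ corresponding sets $\mathcal S_i$. The uniform weights on these agents belong to all $d+1$ sets, so Lemma 3 applies.

For each cube of the resulting branch, of level $s$, the left inequality in (7) shows that every closed set contains an agent with $z_j(0)\ge-1/s$. The rest of the sufficiency proof of Theorem 1 applies, with $\Delta_m(\mathcal R)$ in place of $\Delta_1(\mathcal R)$. ∎

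We next treat the setting of [1], with no restriction to local protocols. We use Byzantine broadcast [22]: on a complete network with $N>3f$, a sender can deliver a value in $f+1$ rounds so that all normal agents obtain the same value, which is the correct one if the sender is normal.

**Theorem 2.** Let $\mathcal G$ be complete, let the agents know $N$ and each other's identities, and let $\mathcal F$ be an unknown set of at most $f$ agents.

(a) Problem 1 is solvable if and only if $N>\max\{3,d+1\}f$.

(b) In that case, a single protocol attains order $n-df$ in every execution. In particular, the weights can be chosen so that all are at most $1/(n-df)$ and at least $n-df$ of them are at least $1/[(d+1)(n-df)]$.

(c) For each value of $|\mathcal F|\le f$, no protocol can guarantee more than $n-df$ nonzero weights.

*Proof.* *Part (b) and sufficiency.* In stage $s$, every agent broadcasts the values of its cost on $2^{-s}\mathbb Z^d\cap[-s-1,s+1]^d$. If the reports of an agent so far are not the values of one finite convex function, its cost is replaced by $0$ from then on. This check is a linear feasibility problem. It has the same outcome at all normal agents, and no normal agent fails it.

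Consider an agent that never fails the check. Convex functions interpolating its successive reports converge at every dyadic point. By [17, Theorem 10.8], they converge to a finite convex function, which agrees with all the reports. After finitely many stages, the values in use are therefore those of fixed convex functions $h_1,\dots,h_N$, including the true normal costs.

For $\mathcal S\subseteq\mathcal V$ with $|\mathcal S|\le f$, put
$$\mathcal A_{\mathcal S}=\Delta_{N-|\mathcal S|-df}(\mathcal V\setminus\mathcal S).$$
This is well defined since $N>(d+1)f$. Let $\mathcal Q^*$ consist of the cubes that pass for every $\mathcal A_{\mathcal S}$, using the values available at the stage equal to their level. All normal agents mark exactly these cubes and apply the output rule. Properties (M1) and (M2) hold trivially.

Given $\mathcal S_0,\dots,\mathcal S_d$, the complement of their union has at least $N-|\mathcal S_k|-df$ members, for each $k$. The uniform weights on that complement thus belong to every $\mathcal A_{\mathcal S_k}$. Moreover, $\mathcal A_{\mathcal F}=\Delta_{n-df}(\mathcal R)$ uses only coercive costs.

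By Lemma 3, $\mathcal Q^*$ contains a branch. By Lemmas 6 and 2(a), the outputs converge to a common point of $Y(\mathcal A_{\mathcal F})$. Lemma 1 gives the lower bound on the weights.

*Necessity.* Take costs $\|x-a_i\|^2$. If $N\le(d+1)f$, split the agents into groups $\mathcal S_0,\dots,\mathcal S_d$ of size at most $f$, at least two of them nonempty. Put $a_i=e_k$ on $\mathcal S_k$, and let all agents follow the protocol. For each $k$, this execution is also one in which $\mathcal S_k$ is faulty. Its limit must then lie in every $\Sigma_k$, which is impossible.

The remaining case is $d=1$ and $2f<N\le3f$, where we use the ring argument of [23]. Split the agents into nonempty groups $A,B,C$ of size at most $f$. Run the protocol on a ring of copies $A^0,B^0,C^0,A^1,B^1,C^1$, in which superscript $b$ means cost $(x-b)^2$.

Any two adjacent copies see an execution on $\mathcal G$ in which the third group is faulty, so they have the same limit. But $A^0,B^0$ must converge to $0$, and $A^1,B^1$ must converge to $1$. This is a contradiction.

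*Part (c).* Take disjoint groups $\mathcal S_1,\dots,\mathcal S_d$ of size $f$. Put $a_i=e_k$ on $\mathcal S_k$ and $a_i=0$ elsewhere, and let all agents follow the protocol. Since $\mathcal S_k$ might be faulty, the $k$th coordinate of the limit is zero. Thus $x^*=0$.

Now declare any chosen number, at most $f$, of the agents with $a_i=0$ to be faulty. The execution is unchanged. The point $0$ minimizes $\sum_j\alpha_jh_j$ only if $\sum_j\alpha_ja_j=0$, which forces zero weight on all $df$ agents of the groups. ∎

**Remark 4.** For $d=1$, Theorem 2 gives the condition $N>3f$ and the constants $n-f$ and $1/[2(n-f)]$ of [1], without differentiability. In any dimension, the bound $\alpha_j\le1/(n-df)$ places the weights within total variation distance $df/n$ of the uniform weights.

**Remark 5.** These results concern solvability, not efficiency. The scalar algorithm of [1] is a gradient method with constant memory. Our protocols use a number of cubes that is exponential in $sd$ at stage $s$, and we give no rate for the outputs. Some difficulty is intrinsic. For $N=(d+1)f+1$ and costs $\|x-a_i\|^2$, the limit of any correct protocol in a fault-free execution is a centerpoint of the $a_i$. We know of no algorithm that finds one in time polynomial in $N$ and $d$.

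## V. Numerical Examples

**Example 1.** Consider a complete network with $N=4$, $f=1$ and $d=2$. Write $x=(\xi_1,\xi_2)$ and let
$$\begin{aligned}h_1&=4\xi_1^2+\xi_2^2,&h_2&=(\xi_1-1)^2+4(\xi_2-1)^2,\\h_3&=\xi_1^2+(\xi_2-1)^2,&h_4&=(\xi_1-1)^2+\xi_2^2.\end{aligned}$$
Let all four agents follow the protocol. Their minimizers are the corners of the unit square, so resilient vector consensus on these points can only return its center. The following values are exact.

| Point | $h_1$ | $h_2$ | $h_3$ |
|---|---|---|---|
| Center $(1/2,1/2)$ | $5/4$ | $5/4$ | $1/2$ |
| Minimizer $(2/7,5/7)$ of the sum | $41/49$ | $41/49$ | $8/49$ |
| $p=(1/5,4/5)$ | $4/5$ | $4/5$ | $2/25$ |

If agent 4 is faulty, neither of the first two points is acceptable, because $p$ is better for every normal agent. The center is the midpoint of the acceptable points $(0,0)$ and $(1,1)$, so the acceptable set is not convex.

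The point $p$ minimizes both $\frac12h_1+\frac12h_2$ and $\frac45h_3+\frac15h_4$. It is therefore acceptable whichever agent is faulty.

It is also the only such point. A combination of $h_1,h_3,h_4$ has its minimizer at $\xi_1=\alpha_4/(1+3\alpha_1)$, $\xi_2=\alpha_3$, so that $\xi_1+\xi_2\le1$. Symmetrically, $h_2,h_3,h_4$ give $\xi_1+\xi_2\ge1$. On the line $\xi_1+\xi_2=1$, a small move toward $p$ improves agents $1,2,3$ if $\xi_1>1/5$, and agents $1,2,4$ if $\xi_1<1/5$. Hence the protocol of Theorem 2 converges to $p$.

**Example 2.** Assumption 1 can hold on sparse graphs. Take a set $\mathcal K$ of $(d+2)f+1$ agents. For each subset of $\mathcal K$ of size $f+1$, add a layer of $2f+1$ agents that listen to that subset. Arrange the layers in a ring, and let each layer also listen to the preceding one. Finally, let the agents of $\mathcal K$ listen to the first layer. Every in-degree is at most $3f+2$.

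Let $|\mathcal F|\le f$, and suppose that a closed set omits $f+1$ normal agents of $\mathcal K$. Then it omits their layer. Each layer has at least $f+1$ normal agents, so the set omits all the layers and then all of $\mathcal K$. This contradicts its being nonempty.

Thus each closed set omits at most $f$ of the at least $(d+1)f+1$ normal agents of $\mathcal K$, and Assumption 1 holds. By comparison, the sufficient condition of [11] requires in-degree at least $(d+1)f+1$, already for vector consensus.

## VI. Conclusion

The Byzantine optimization problem of Su and Vaidya has been solved in every dimension. On complete networks, the resilience and the number of guaranteed weights are both optimal. On directed networks, one intersection condition characterizes solvability by sound local protocols. The nonconvexity of the acceptable set is overcome by agreeing on a group model and deriving the states from it. Efficient protocols, and the best attainable order on incomplete graphs, remain open.

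## References

[1] L. Su and N. H. Vaidya, "Fault-tolerant multi-agent optimization: Optimal iterative distributed algorithms," in *Proc. ACM PODC*, 2016.

[2] L. Su and N. H. Vaidya, "Byzantine-resilient multiagent optimization," *IEEE Trans. Autom. Control*, vol. 66, no. 5, 2021.

[3] S. Sundaram and B. Gharesifard, "Distributed optimization under adversarial nodes," *IEEE Trans. Autom. Control*, vol. 64, no. 3, 2019.

[4] M. Pirani, A. Mitra, and S. Sundaram, "A survey of graph-theoretic approaches for analyzing the resilience of networked control systems," arXiv:2205.12498, 2022.

[5] N. Gupta and N. H. Vaidya, "Fault-tolerance in distributed optimization: The case of redundancy," in *Proc. ACM PODC*, 2020.

[6] C. Fang, Z. Yang, and W. U. Bajwa, "BRIDGE: Byzantine-resilient decentralized gradient descent," *IEEE Trans. Signal Inf. Process. Netw.*, vol. 8, 2022.

[7] S. Liu, N. Gupta, and N. H. Vaidya, "Approximate Byzantine fault-tolerance in distributed optimization," in *Proc. ACM PODC*, 2021.

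[8] S. P. Karimireddy, L. He, and M. Jaggi, "Byzantine-robust learning on heterogeneous datasets via bucketing," in *Proc. ICLR*, 2022.

[9] K. Kuwaranancharoen, L. Xin, and S. Sundaram, "Scalable distributed optimization of multi-dimensional functions despite Byzantine adversaries," *IEEE Trans. Signal Inf. Process. Netw.*, vol. 10, 2024.

[10] H. Mendes, M. Herlihy, N. Vaidya, and V. K. Garg, "Multidimensional agreement in Byzantine systems," *Distrib. Comput.*, vol. 28, 2015.

[11] N. H. Vaidya, "Iterative Byzantine vector consensus in incomplete graphs," in *Proc. ICDCN*, 2014; arXiv:1307.2483.

[12] D. Melnyk, "Faster convergence of multidimensional approximate agreement via smallest enclosing balls," arXiv:2609.01490, 2026.

[13] S. Baldi and P. Frasca, "Leaderless synchronization of heterogeneous oscillators by adaptively learning the group model," *IEEE Trans. Autom. Control*, vol. 65, no. 1, 2020.

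[14] S. Wang, H. Zhang, S. Baldi, and R. Zhong, "Leaderless consensus of heterogeneous multiple Euler-Lagrange systems with unknown disturbance," *IEEE Trans. Autom. Control*, doi:10.1109/TAC.2022.3172594, 2022.

[15] A. Pelc and D. Peleg, "Broadcasting with locally bounded Byzantine faults," *Inf. Process. Lett.*, vol. 93, no. 3, 2005.

[16] N. H. Vaidya, L. Tseng, and G. Liang, "Iterative approximate Byzantine consensus in arbitrary directed graphs," in *Proc. ACM PODC*, 2012.

[17] R. T. Rockafellar, *Convex Analysis*. Princeton University Press, 1970.

[18] J. Greenberg, "Consistent majority rules over compact sets of alternatives," *Econometrica*, vol. 47, no. 3, 1979.

[19] N. Schofield, "Social equilibrium and cycles on compact sets," *J. Econ. Theory*, vol. 33, no. 1, 1984.

[20] C.-Y. Koo, "Broadcast in radio networks tolerating Byzantine adversarial behavior," in *Proc. ACM PODC*, 2004.

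[21] H. J. LeBlanc, H. Zhang, X. Koutsoukos, and S. Sundaram, "Resilient asymptotic consensus in robust networks," *IEEE J. Sel. Areas Commun.*, vol. 31, no. 4, 2013.

[22] M. Pease, R. Shostak, and L. Lamport, "Reaching agreement in the presence of faults," *J. ACM*, vol. 27, no. 2, 1980.

[23] M. J. Fischer, N. A. Lynch, and M. Merritt, "Easy impossibility proofs for distributed consensus problems," *Distrib. Comput.*, vol. 1, 1986.
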